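# A short proof of the Korányi–Misra theorem on homogeneous operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Korányi and Misra constructed multiplication operators $M^{(\lambda,\mu)}$ that are bounded, homogeneous, irreducible and mutually unitarily inequivalent, with adjoints in the Cowen–Douglas class. We give a short, elementary proof of their theorem for all parameters, including the explicit multiplier and reproducing kernel. Irreducibility and inequivalence follow together from the growth rates of the norms $\|M^nf\|$ and one inner product. Homogeneity follows from the chain rule for the logarithmic derivative of an affine function.

## 1. The theorem and its earlier proofs

### Statement

Let $\mathbb D$ be the open unit disc. A bounded operator $T$ is *homogeneous* if $\sigma(T)\subseteq\overline{\mathbb D}$ and $g(T)$ is unitarily equivalent to $T$ for every Möbius automorphism $g$ of $\mathbb D$. It belongs to the *Cowen–Douglas class* $B_n(\mathbb D)$ [1] if $T-w$ is onto with $n$-dimensional kernel for every $w\in\mathbb D$, and these kernels have dense span.

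Write $(s)_k=s(s+1)\cdots(s+k-1)$. For $\alpha>0$, let $A_\alpha$ be the Hilbert space of holomorphic functions on $\mathbb D$ with reproducing kernel $(1-z\bar w)^{-2\alpha}$. The monomials form an orthogonal basis, and Stirling's formula gives
$$
\|z^k\|_\alpha^2=\frac{k!}{(2\alpha)_k}\asymp (k+1)^{1-2\alpha}. \tag{1}
$$
Here $\asymp$ means that the ratio lies between two positive constants depending only on the fixed parameters.

Fix an integer $m\ge1$, a real number $\lambda>m/2$, and positive numbers $\mu=(\mu_0,\dots,\mu_m)$ with $\mu_0=1$. Put $\lambda_j=\lambda-\frac m2+j$. On the standard basis $e_0,\dots,e_m$ of $\mathbb C^{m+1}$ define
$$
\Lambda e_j=\lambda_je_j,\qquad Se_j=(j+1)e_{j+1}\quad(j<m),\qquad Se_m=0.
$$
For a scalar holomorphic function $h$ on $\mathbb D$ and $0\le j\le m$, set
$$
\Gamma_jh=\sum_{\ell=j}^m\binom{\ell}{j}\frac{h^{(\ell-j)}}{(2\lambda_j)_{\ell-j}}\,e_\ell
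=\sum_{r\ge0}\frac{h^{(r)}}{(2\lambda_j)_r}\,\frac{S^r}{r!}\,e_j. \tag{2}
$$
Regard $\mathcal A=\bigoplus_{j=0}^mA_{\lambda_j}$ as a space of $\mathbb C^{m+1}$-valued functions, and put
$$
\Gamma(h_0,\dots,h_m)=\sum_{j=0}^m\mu_j\Gamma_jh_j .
$$
This map is lower triangular with diagonal entries $\mu_j$, so it is injective. Let $H=\Gamma\mathcal A$, with the inner product that makes $\Gamma:\mathcal A\to H$ unitary. It has the orthonormal basis
$$
\varphi_{j,k}=\mu_j\Gamma_j(z^k)/\|z^k\|_{\lambda_j}\qquad(0\le j\le m,\ k\ge0).
$$
Let $U_+\varphi_{j,k}=\varphi_{j,k+1}$, and let $M=M^{(\lambda,\mu)}$ be multiplication by $z$ on $H$.

This normalization agrees with the kernel and the orthonormal basis in [2]. The displayed inner product (3.1) in the arXiv version of [2] corresponds to replacing each $\mu_j$ by $1/\mu_j$, which only relabels the family.

An element $g$ of the universal cover $\widetilde G$ of the Möbius group is a matrix $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in SU(1,1)$ together with a branch on $\mathbb D$ of $\log q_g$, where $q_g(z)=cz+d$. Thus $g(z)=(az+b)/q_g(z)$ and $g'=q_g^{-2}$. Powers of $q_g$ and $g'$ are defined using this branch. The holomorphic discrete series representation on $A_\alpha$ is
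$$
D_\alpha(g^{-1})h=q_g^{-2\alpha}\,(h\circ g).
$$

**Theorem (Korányi–Misra [2]).**

**(a)** *$H$ is a reproducing kernel Hilbert space, $M$ is bounded, $\sigma(M)=\overline{\mathbb D}$, and $M^*\in B_{m+1}(\mathbb D)$. The difference $M-U_+$ is Hilbert–Schmidt.*

**(b)** *$M$ is irreducible. Distinct triples $(m,\lambda,\mu)$ give unitarily inequivalent operators.*

**(c)** *$M$ is homogeneous. More precisely, $\Gamma$ carries $\bigoplus_jD_{\lambda_j}(g^{-1})$ to the operator $f\mapsto J(g,\cdot)(f\circ g)$, where $J$ is lower triangular and*
$$
J(g,z)_{p\ell}=\binom p\ell(-c)^{p-\ell}\,g'(z)^{\lambda-\frac m2+\frac{p+\ell}2}\qquad(p\ge\ell).
$$

**(d)** *The reproducing kernel of $H$ is*
$$
K(z,w)=(1-z\bar w)^{-\Lambda}\,e^{\bar wS}\,B\,e^{zS^*}\,(1-z\bar w)^{-\Lambda},
$$
*where $B$ is the diagonal matrix with*
$$
B_{\ell\ell}=\sum_{j=0}^{\ell}\mu_j^2\binom\ell j^2\frac{(\ell-j)!}{(2\lambda_j)_{\ell-j}}.
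$$

### Earlier proofs

The rank two case, $m=1$, goes back to Wilkins [10]. In general, most of the work lies in (b). I know of three routes to it.

1. The original proof [2] obtains irreducibility from the Taylor coefficients of the normalized kernel, which are sums over six indices. For inequivalence it lifts the group action to the Cowen–Douglas bundle, using a Levi decomposition, and compares multipliers.
2. Korányi and Misra later reconstructed the family by holomorphic induction [3] and classified all homogeneous Cowen–Douglas operators [4]. There (b) reduces to linear algebra. The reduction uses the Cowen–Douglas correspondence, the description of homogeneous bundles by induction, and the existence and uniqueness of the lifted $\widetilde G$-action.
3. Ji, Jiang, Keshari and Misra [7] proved that unitary intertwiners between Cowen–Douglas operators with a flag structure are block diagonal; see also [8]. This rigidity theorem is proved first in rank two and then by induction on the rank. Applying it requires a block form of the operator and intertwining relations between adjacent blocks.

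Part (c) is proved in [2] by an inductive formula for all derivatives of $(g')^\alpha(h\circ g)$. Misra and Upmeier [6] verify the corresponding equivariance on symmetric domains through an integral kernel. For (a), the best known approach is that $M$ is similar to a direct sum of scalar weighted shifts [4, 5].

### What is new

The theorem is due to Korányi and Misra. The contribution here is a simpler proof, with two ingredients that I have not found in this literature.

- **A direct recovery of the parameters from $M$ (Section 3).** Formula (4) recovers the flag from the norms $\|M^nf\|$. The flag determines $m+1$ generating unit vectors up to phases, and the inner product (6) determines $\mu$ and forces the phases to agree. This proves both halves of (b) at once. It uses no bundle, group action, kernel expansion, description of the commutant or induction on the rank.
- **A first-order proof of equivariance (Section 4).** By (8), $\Gamma_j$ turns a power of an affine function into a column of a matrix exponential. Part (c) then follows from the chain rule for one derivative, with no higher-order chain rule or binomial summation.

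The other ideas are borrowed. Section 2 follows the similarity approach of [4, 5]. The strategy of showing that a unitary intertwiner preserves a flag is from [7]. Comparing norms of powers is a classical way to distinguish weighted shifts [9]. The exponential form of $J$ appears in [3, 4], and testing equivariance on kernel functions is close in spirit to [6]. The deduction of (d) from (c) is that of [2]. No result of these papers is used below.

### The scalar case

Like [2], we start from two standard facts about $A_\alpha$, whose proofs we recall.

**(S1)** *Multiplication by $z$ on $A_\alpha$, denoted $Z_\alpha$, is a Hilbert–Schmidt perturbation of the unweighted shift of the normalized monomials. Its spectrum is $\overline{\mathbb D}$, and $Z_\alpha^*\in B_1(\mathbb D)$.*

Its weights are $\sqrt{(k+1)/(k+2\alpha)}=1+O(1/k)$. This gives the first assertion and shows that the spectral radius is $1$. For $w\in\mathbb D$, the injective operator $Z_\alpha-w$ is therefore Fredholm of index $-1$. So its adjoint is onto, with null space spanned by the kernel function at $w$. The kernel functions have dense span.

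**(S2)** *The operators $D_\alpha(g^{-1})$ are unitary.*

Indeed, they preserve the reproducing kernel, because
$$
q_g(z)\,\overline{q_g(w)}\,\bigl(1-g(z)\overline{g(w)}\bigr)=1-z\bar w.
$$

## 2. Proof of (a)

By (1), differentiation $\partial:A_\alpha\to A_{\alpha+1}$ is bounded, and the inclusion $A_\alpha\to A_{\alpha+1}$ is Hilbert–Schmidt.

For $\ell\ge j$, the $(\ell,j)$ entry of $\Gamma$ is a multiple of $\partial^{\ell-j}$, so it is bounded from $A_{\lambda_j}$ to $A_{\lambda_\ell}$. Thus $\Gamma$ is a bounded triangular operator on $\mathcal A$ with diagonal entries $\mu_jI$, and hence is invertible on $\mathcal A$. Consequently
$$
H=\mathcal A\ \text{ as sets of functions, with equivalent norms.} \tag{3}
$$

In particular, point evaluations are bounded on $H$, and vector polynomials are dense. The identity map is a similarity between $M$ and $Z=\bigoplus_jZ_{\lambda_j}$. By (S1), $M$ is bounded, $\sigma(M)=\overline{\mathbb D}$, and $M^*\in B_{m+1}(\mathbb D)$.

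The $(\ell,j)$ entry of $Z\Gamma-\Gamma Z$ vanishes unless $r=\ell-j\ge1$, and is then a multiple of $z\partial^r-\partial^rz=-r\partial^{r-1}$. This maps $A_{\lambda_j}$ boundedly into $A_{\lambda_\ell-1}$, so it is Hilbert–Schmidt into $A_{\lambda_\ell}$. Therefore
$$
\Gamma^{-1}M\Gamma-Z=\Gamma^{-1}(Z\Gamma-\Gamma Z)
$$
is Hilbert–Schmidt. By (S1), so is $Z-\Gamma^{-1}U_+\Gamma$. Adding the two shows that $M-U_+$ is Hilbert–Schmidt. ∎

## 3. Proof of (b)

Write $f_\ell=\sum_k\hat f_\ell(k)z^k$ for the components of $f\in H$. Consider the closed subspaces
$$
F_j=\{f\in H: f_\ell=0\text{ for }\ell<j\},\qquad 0\le j\le m+1.
$$

**Step 1: $M$ determines $m$, $\lambda$ and the spaces $F_j$.** For real $\alpha$, let $N(\alpha)$ be the closure of
$$
\{f\in H:\ \|M^nf\|^2=O(n^{1-2\alpha})\text{ as }n\to\infty\}.
$$
By (1) and (3), uniformly in $f$ and $n$,
$$
\|M^nf\|^2\asymp\sum_{\ell,k}|\hat f_\ell(k)|^2\,(n+k+1)^{1-2\lambda_\ell}.
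$$
A single nonzero coefficient $\hat f_\ell(k)$ with $\lambda_\ell<\alpha$ violates the growth bound. Every polynomial without such a coefficient satisfies it. Taking closures gives
$$
N(\alpha)=\{f\in H: f_\ell=0\text{ whenever }\lambda_\ell<\alpha\}. \tag{4}
$$
Hence $\lambda_0$ is the largest $\alpha$ with $N(\alpha)=H$, and $\lambda_m$ is the largest $\alpha$ with $N(\alpha)\neq\{0\}$. These two numbers determine $m$ and $\lambda$, and $F_j=N(\lambda_j)$ for $0\le j\le m$.

**Step 2: $M$ determines the constant functions $x_j=\mu_je_j$ up to phases.** We have $x_j=\mu_j\Gamma_j1=\varphi_{j,0}$, so $x_j$ is a unit vector. Let $f=\Gamma(h_0,\dots,h_m)\in F_j$. Triangularity gives $h_0=\dots=h_{j-1}=0$ and $f_j=\mu_jh_j$. Thus
$$
\langle f,x_j\rangle=\langle h_j,1\rangle_{\lambda_j}=f_j(0)/\mu_j .
$$
If $f_j(0)=0$, then $f_j/z\in A_{\lambda_j}$ by (1). So (3) gives $MF_j+F_{j+1}=\{f\in F_j:f_j(0)=0\}$, and therefore
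$$
\mathbb Cx_j=F_j\ominus(MF_j+F_{j+1}). \tag{5}
$$

**Step 3: one inner product.** For $j<m$, the vector
$$
\mu_j\Gamma_jz=\mu_j\Bigl(ze_j+\frac{j+1}{2\lambda_j}e_{j+1}\Bigr)=Mx_j+\frac{j+1}{2\lambda_j}\,\frac{\mu_j}{\mu_{j+1}}\,x_{j+1}
$$
is a multiple of $\varphi_{j,1}$, so it is orthogonal to $x_{j+1}=\varphi_{j+1,0}$. Hence
$$
\langle Mx_j,x_{j+1}\rangle=-\frac{j+1}{2\lambda_j}\,\frac{\mu_j}{\mu_{j+1}}<0. \tag{6}
$$

**Conclusion.** Let $\widetilde M$ on $\widetilde H$ have parameters $(\tilde m,\tilde\lambda,\tilde\mu)$, and let $X:H\to\widetilde H$ be a unitary with $XM=\widetilde MX$. It maps each $N(\alpha)$ onto $\widetilde N(\alpha)$. By Step 1, $\tilde m=m$, $\tilde\lambda=\lambda$ and $XF_j=\widetilde F_j$. By (5), $Xx_j=\theta_j\tilde x_j$ with $|\theta_j|=1$. Therefore
$$
\langle Mx_j,x_{j+1}\rangle=\theta_j\overline{\theta_{j+1}}\,\langle\widetilde M\tilde x_j,\tilde x_{j+1}\rangle\qquad(j<m).
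$$
Both inner products are negative by (6). It follows that $\theta_j=\theta_{j+1}$ and $\mu_j/\mu_{j+1}=\tilde\mu_j/\tilde\mu_{j+1}$. Since $\mu_0=\tilde\mu_0=1$, we get $\mu=\tilde\mu$. This proves inequivalence.

Moreover, $X$ now agrees with $\theta_0I$ on all the vectors $M^nx_j$. They span the polynomials, so $X=\theta_0I$. If an orthogonal projection $P$ commutes with $M$, apply this to the unitary $X=2P-I$. It is scalar, so $P=0$ or $P=I$. Thus $M$ is irreducible. ∎

## 4. Proof of (c) and (d)

Since $S$ raises the eigenvalues of $\Lambda$ by one, we have $t^\Lambda S=tSt^\Lambda$ for $t\ne0$ and any choice of $\log t$. Hence
$$
t^\Lambda e^{sS}=e^{tsS}\,t^\Lambda\qquad(s\in\mathbb C). \tag{7}
$$

Let $u$ be a polynomial of degree at most one with no zeros in $\mathbb D$, together with a branch of $\log u$. Define the matrix function
$$
E[u]=e^{-(u'/u)S}\,u^{-2\Lambda}.
$$
Because $u'$ is constant, $(u^{-s})^{(r)}=(s)_r(-u'/u)^ru^{-s}$. The Pochhammer symbols in (2) cancel, leaving the exponential series:
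$$
\Gamma_j(u^{-2\lambda_j})=E[u]\,e_j. \tag{8}
$$

**Proof of (c).** Fix $g\in\widetilde G$ and write $q=q_g$. The function $v=q\cdot(u\circ g)$ is again a polynomial of degree at most one with no zeros in $\mathbb D$. Choose $\log v=\log q+(\log u)\circ g$. Differentiating gives
$$
\frac{v'}v=\frac{q'}q+q^{-2}\,\Bigl(\frac{u'}u\circ g\Bigr).
$$
Using (7) with $t=q^{-2}$, we obtain
$$
E[v]=e^{-(q'/q)S}\,e^{-q^{-2}((u'/u)\circ g)S}\,q^{-2\Lambda}\,(u\circ g)^{-2\Lambda}=E[q]\,(E[u]\circ g).
$$
Apply both sides to $e_j$. By (8), the result says that
$$
\Gamma_j\bigl(q^{-2\lambda_j}(h\circ g)\bigr)=E[q]\,\bigl((\Gamma_jh)\circ g\bigr) \tag{9}
$$
for $h=u^{-2\lambda_j}$.

Taking $u(z)=1-\bar wz$ proves (9) for all the kernel functions of $A_{\lambda_j}$, which have dense span. At a fixed point $z$, each side of (9) is a finite linear combination of derivatives of $h$ at $g(z)$, and so is a bounded linear functional of $h$. Hence (9) holds for all $h\in A_{\lambda_j}$.

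The matrix $E[q]$ is lower triangular. For $p\ge\ell$, its $(p,\ell)$ entry is
$$
\binom p\ell\Bigl(-\frac cq\Bigr)^{p-\ell}q^{-2\lambda_\ell}=\binom p\ell(-c)^{p-\ell}(g')^{\lambda-\frac m2+\frac{p+\ell}2}.
$$
So $E[q]=J(g,\cdot)$, and (9) is the intertwining relation asserted in (c).

By (S2), the operator $V_gf=J(g,\cdot)(f\circ g)$ is therefore unitary on $H$. Since $g(M)=(aM+b)(cM+d)^{-1}$ is multiplication by $g$, we have $V_gM=g(M)V_g$. Thus $M$ is homogeneous. ∎

**Proof of (d).** Let $\mathrm{ev}_z:H\to\mathbb C^{m+1}$ be evaluation at $z$. Then
$$
K(z,w)=\mathrm{ev}_z\,\mathrm{ev}_w^*=\sum_{j,k}\varphi_{j,k}(z)\,\varphi_{j,k}(w)^*.
$$
By (1) and (2),
$$
\varphi_{j,k}(0)=\mu_j\binom{j+k}{j}\sqrt{\frac{k!}{(2\lambda_j)_k}}\;e_{j+k}
$$
if $j+k\le m$, and $\varphi_{j,k}(0)=0$ otherwise. Hence $K(0,0)=B$.

Fix $w\in\mathbb D$ and put $\rho=1-|w|^2$. Take $g(z)=(z-w)/(1-\bar wz)$, with $q_g(z)=\rho^{-1/2}(1-\bar wz)$ and the principal logarithm. By (7),
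$$
J(g,w)=e^{\bar wS/\rho}\,\rho^{-\Lambda}=\rho^{-\Lambda}e^{\bar wS}.
$$
Since $\mathrm{ev}_wV_g=J(g,w)\,\mathrm{ev}_0$ and $V_g$ is unitary,
$$
K(w,w)=J(g,w)\,B\,J(g,w)^*=\rho^{-\Lambda}e^{\bar wS}\,B\,e^{wS^*}\rho^{-\Lambda}.
$$
This is (d) for $z=w$. Both sides of (d) are holomorphic in $(z,\bar w)$, so they agree everywhere. ∎

## References

1. M. J. Cowen and R. G. Douglas, *Complex geometry and operator theory*, Acta Math. 141 (1978), 187–261.
2. A. Korányi and G. Misra, *Homogeneous operators on Hilbert spaces of holomorphic functions*, J. Funct. Anal. 254 (2008), 2419–2436; arXiv:math/0609164.
3. A. Korányi and G. Misra, *Multiplicity-free homogeneous operators in the Cowen–Douglas class*, Stat. Sci. Interdiscip. Res. 8 (2009), 83–101; arXiv:0901.0794.
4. A. Korányi and G. Misra, *A classification of homogeneous operators in the Cowen–Douglas class*, Adv. Math. 226 (2011), 5338–5360; arXiv:1004.3076.
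5. A. Korányi and G. Misra, *Homogeneous Hermitian holomorphic vector bundles and the Cowen–Douglas class over bounded symmetric domains*, Adv. Math. 351 (2019); arXiv:1806.01955.
6. G. Misra and H. Upmeier, *Homogeneous vector bundles and intertwining operators for symmetric domains*, Adv. Math. 303 (2016); arXiv:1507.08636.
7. K. Ji, C. Jiang, D. K. Keshari and G. Misra, *Rigidity of the flag structure for a class of Cowen–Douglas operators*, J. Funct. Anal. 272 (2017); arXiv:1405.3874.
8. C. Jiang, K. Ji and G. Misra, *Curvature and the second fundamental form in classifying quasi-homogeneous holomorphic curves and operators in the Cowen–Douglas class*, arXiv:1407.1557.
9. A. L. Shields, *Weighted shift operators and analytic function theory*, Math. Surveys 13, Amer. Math. Soc., 1974, 49–128.
10. D. R. Wilkins, *Homogeneous vector bundles and Cowen–Douglas operators*, Internat. J. Math. 4 (1993), 503–520.
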